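# A three-halves law for compressible ideal MHD at a perfectly conducting wall, uniformly in the Mach number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known theory of compressible ideal MHD with a perfectly conducting wall trades one normal derivative for two tangential ones. We show that the correct trade is two normal derivatives for three tangential ones, with a gain of ε², where ε is the Mach number. Data bounded in $H^4$ give solutions on a time interval independent of ε. Data in $H^{\lfloor 3m/2\rfloor}$ give solutions bounded in $H^m$, and the highest norm of the data may be as large as $\varepsilon^{-2\lfloor m/2\rfloor}$. Curved walls, variable entropy and ill-prepared data are allowed. We prove, for the nonlinear equations, that both the integer $\lfloor 3m/2\rfloor$ and this power of ε are optimal.

## 1. Introduction and results

Let Ω be a smooth bounded domain in $\mathbb R^3$, the slab $\mathbb T^2\times(-1,1)$, or a half-space. Let Σ be its boundary and ν the outer normal. Put $D=\partial_t+u\cdot\nabla$ and $X=B\cdot\nabla$. For $0<\varepsilon\le1$, the unknown $U=(q,u,B,S)$ solves

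$$
\begin{gathered}
\varepsilon aDq+\operatorname{div}u=0,\qquad \rho Du+\varepsilon^{-1}\nabla q+B\times\operatorname{curl}B=0,\\
DB=Xu-B\operatorname{div}u,\qquad DS=0,\qquad \operatorname{div}B=0,\\
u\cdot\nu=B\cdot\nu=0\quad\text{on }\Sigma .
\end{gathered}\tag{1.1}
$$

Here $\rho=R(\varepsilon q,S)$ and $a=(R_z/R)(\varepsilon q,S)$. The function $R(z,S)$ is smooth on $I\times\mathbb R$, where $I\ni0$ is an open interval, and $R,R_z>0$. The pressure of [WZ] is $p=q/\varepsilon$.

We call $U_0\in H^N$ *$N$-admissible* if $\operatorname{div}B_0=0$, $B_0\cdot\nu=0$ on Σ, and the time derivatives computed from (1.1) satisfy $\partial_t^ju(0)\cdot\nu=0$ on Σ for $j<N$. We always assume that $\varepsilon q_0$ takes values in a fixed compact interval $I_0\subset I$.

### Previous results

- For fixed ε, Yanagisawa–Matsumura [YM] and Secchi [S1] solved (1.1) in Chen's spaces $H^N_*$ [C], for $N\ge8$. In these spaces each normal derivative counts twice.
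- Secchi [S3, S4] treated barotropic flow in a half-space with $H^N$ data, $N\ge6$. In [S4] the estimates are uniform in ε for general data. The first normal derivative counts once and the others twice, so an $H^m$ solution requires $H^{2m-1}$ data.
- Wang–Zhang [WZ] proved uniform $H^4$ bounds and the incompressible limit for non-isentropic, well-prepared $H^8$ data. They note that $(H^4,H^8)$ can be replaced by $(H^m,H^{2m})$.
- Ju–Wang–Zhang [JWZ] extended this to ill-prepared data in a half-space. They assume $U_0\in H^8$, $S_0\in H^9$, and a bound on an eighth-order energy of $U$ and of $\theta=\rho^{-1}XS$.
- Ohno–Shirota [OS] showed that a linearized problem is ill-posed in $H^m$ for $m\ge2$.

The loss of derivatives can be avoided under additional parity conditions at a flat wall; see [WZ, §1.2]. We impose no such conditions.

### The norms

Let $\phi$ be smooth and bounded, equal to $\operatorname{dist}(\cdot,\Sigma)$ near Σ, positive in Ω and constant far from Σ. Extend ν by $\nu=-\nabla\phi$. The *conormal fields* are $Z_0=\partial_0=\varepsilon\partial_t$ and the six components $Z_1,\dots,Z_6$ of $\phi\nabla$ and $\nu\times\nabla$. Write $\partial=(\partial_0,\nabla)$ and $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$.

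A *word of type $(k,n)$* is a product Γ of $n$ letters, of which $k$ are among $\partial_1,\partial_2,\partial_3$ and the rest are conormal. Its *degree* is $k+2n$. Thus an arbitrary derivative has degree 3 and a conormal one has degree 2.

Let $\|f\|_{k,n}$ be the sum of $\|\Gamma f\|$ over all words of type $\le(k,n)$, componentwise. For integers $N,m\ge4$ set

$$
\varpi_n=\varepsilon^{2(n+1-m)_+},\qquad
\|f\|_{Y_N}=\sum_{k+2n\le 2N-2}\varpi_n\|f\|_{k,n},\qquad
\mathcal E_N(t)=1+\|(U,\partial U)(t)\|_{Y_N}.
$$

In case (A) below, we add $\|\nabla\theta\|_{Y_N}$ to $\mathcal E_N$. The norm $\|f\|_{Y_4}\simeq\|f\|_{2,2}+\|f\|_{0,3}$ has no weights. Constants may depend on $\Omega,R,I_0,N,m$, but never on ε unless ε is declared fixed.

**Theorem 1.** *Let $N\ge m\ge4$. Let $U_0$ be $N$-admissible with $\|U_0\|_{H^4}\le M$. Assume one of the following:*

* **(A)** *(general data) $S_0\in H^{N+1}$ and $\|B_0\cdot\nabla S_0\|_{H^4}\le M$;*
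* **(B)** *(prepared data) $\|\operatorname{div}u_0\|_{H^2}+\|\nabla q_0\|_{H^2}\le M\varepsilon$.*

*There is $T=T(M)>0$, independent of $\varepsilon$, $N$ and $m$, such that (1.1) has a unique Lipschitz solution on $[0,T]$, and*

$$\operatorname*{ess\,sup}_{[0,T]}\mathcal E_N\le C\big(M,\mathcal E_N(0)\big).$$

*In particular:*

1. *$\|U(t)\|_{H^3}+\|U(t)\|_{1,4}\le C(M)$.*
2. *Suppose that $N=\lfloor 3m/2\rfloor$ and*
$$\|U_0\|_{H^m}+\varepsilon^{2(N-m)}\|U_0\|_{H^N}\le M'.\tag{1.2}$$
*In case (A), suppose that $B_0\cdot\nabla S_0$ obeys the same bound. Then $\|U(t)\|_{H^m}\le C(M,M')$ on $[0,T]$.*

Condition (A) is automatic for isentropic flow. For fixed ε, condition (B) is no restriction, so the theorem also improves the existence theory at fixed Mach number.

**Theorem 2 (optimality).** *Let Ω be the slab and $\bar U=(0,0,e_1,0)$. Let $m\ge3$ be an integer, and let $s\ge m$, $\beta\ge0$ and $t_0>0$. Suppose that*

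$$\text{(a)}\quad s<\tfrac32m-\tfrac34\qquad\text{or}\qquad\text{(b)}\quad\beta>2(s-m).$$

*Then there are $\varepsilon_i\in(0,1]$ and smooth isentropic data $U_0^i$, admissible to all orders, such that*

$$\|U_0^i-\bar U\|_{H^m}+\varepsilon_i^\beta\|U_0^i-\bar U\|_{H^s}\to0,\qquad \sup_{[0,t_0]}\|U^i\|_{H^m}\to\infty .$$

*The supremum is read as ∞ if there is no Lipschitz solution on $[0,t_0]$. In case (a), $\varepsilon_i$ may be any fixed number. For $m\ge4$ the data satisfy both (A) and (B), so the solutions exist when $t_0$ is small.*

The least integer $s\ge\frac32m-\frac34$ is $\lfloor3m/2\rfloor$. Hence the integer order and the weight in (1.2) are both optimal, and $H^4$ cannot be replaced by $H^3$ in part 1 of Theorem 1. We do not determine the threshold among fractional orders. The case $s=m$ gives norm inflation in $H^m$ for the nonlinear problem.

**Corollary 3 (incompressible limit).** *Let $\bar\Omega$ be compact. Suppose that the hypotheses of Theorem 1 hold uniformly as $\varepsilon\to0$, and that $(u_0^\varepsilon,B_0^\varepsilon,S_0^\varepsilon)\to(u_0,B_0,S_0)$ in $L^2$. Put $r=3$, or $r=m$ under the hypotheses of part 2.*

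*Under (B), $(u^\varepsilon,B^\varepsilon,S^\varepsilon)$ converges weakly-\* in $L^\infty(0,T;H^r)$, and in $C([0,T];H^{r'})$ for every $r'<r$. The limit is the solution of*

$$R(0,S)Du+\nabla\pi=XB,\quad DB=Xu,\quad DS=0,\quad \operatorname{div}u=\operatorname{div}B=0,$$

*with $u\cdot\nu=B\cdot\nu=0$ on Σ and data $(u_0,B_0,S_0)$.*

*If $S_0^\varepsilon$ is a fixed constant, no preparation is needed. The same convergence then holds for $(\mathbb Pu^\varepsilon,B^\varepsilon)$, with data $(\mathbb Pu_0,B_0)$, where $\mathbb P$ is the Leray projector.*

For $m=4$, our energy $\mathcal E_6$ is controlled by the first three of the five parts $E_4,\dots,E_8$ of the energy in [WZ]. The lifespan now depends only on the lowest part $E_4(0)$ of the energy in [WZ] or [JWZ].

### Method

Wang and Zhang observed that the bad term in the current equation has the form $\varepsilon^2B\times D^2u$. We change unknowns so that it becomes $\varepsilon^2B\times X^2u$, and we use two facts about this term.

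1. Its components along the wall contain $u\cdot\nu$ or $B\cdot\nu$. This saves one more normal derivative.
2. Under purely conormal differentiation, its contribution to the energy is an exact time derivative.

The weighted vorticity is due to Métivier–Schochet [MS]. The combination of $\varepsilon\partial_t$ estimates with div–curl estimates follows Alazard [A]. That the first normal derivative costs nothing extra is due to Secchi [S3], and the use of θ is from [JWZ].

## 2. Calculus

A *combination* means a linear combination with fixed smooth coefficients depending on $x$. The fields $Z_1,\dots,Z_6$ generate all smooth fields tangent to Σ, and $\nabla-\nu\partial_\nu$ is a combination of them. This gives (F1)–(F4).

**(F1)** Reordering a word of type $(k,n)$ changes it by a combination of words of type $\le(k,n-1)$. A word of type $\le(k+1,n+1)$ applied to $f$ is a combination of words of type $\le(k,n)$ applied to $(f,\partial f)$.

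**(F2)** We have $v\cdot\nabla=\sum_{j\ge1}\alpha_jZ_j$ with $|\alpha_j|\le C(|v|+|\nu\cdot v|/\phi)$. If $v$ is tangent to Σ, then $|\alpha_j|\le C\|v\|_{W^{1,\infty}}$.

**(F3)** The gradient $\nabla v$ is a combination of $\operatorname{div}v$, $\operatorname{curl}v$ and the $Z_jv$. The difference $\nabla(\nu\cdot v)-\nu\operatorname{div}v$ is a combination of $v$ and the $Z_jv$.

**(F4)** For $\Gamma=\ell_1\cdots\ell_n$ of type $(k,n)$, define $\Gamma^\sharp v$ by
$$(\Gamma^\sharp v)\cdot\nabla=[\ell_1,[\dots,[\ell_n,v\cdot\nabla]]].$$
Then $\Gamma^\sharp v-\Gamma v$ is a combination of words of type $\le(k,n-1)$ applied to $v$. If $k=0$ and $v$ is tangent, then $\Gamma^\sharp v$ is tangent.

**(F5)** We use the classical div–curl estimate. For tangent $v$ and $s=1,2$,
$$\|v\|_{H^s}\le C\big(\|\operatorname{div}v\|_{H^{s-1}}+\|\operatorname{curl}v\|_{H^{s-1}}+\|v\|\big).$$

We also need the inequalities

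$$\|fg\|\le C\|f\|^{1/6}\|f\|_{0,1}^{5/6}\,\|g\|^{1/6}\|g\|_{1,1}^{5/6},\qquad \|g\|_{L^\infty}\le C\|g\|^{1/6}\|g\|_{1,2}^{5/6}.\tag{2.1}$$

To prove them, localize, and flatten Σ to $\{y=0\}$ with tangential variable $x'\in\mathbb R^2$. The trace theorem gives $H^{5/6}\subset L^\infty_yH^{1/3}_{x'}\subset L^\infty_yL^3_{x'}$. Also $L^2_yH_{x'}^{5/6}\subset L_y^2L^6_{x'}$. Hölder's inequality and interpolation give the first bound. For the second,

$$\|g\|_{L^\infty}\lesssim\|g\|_{L_y^\infty H_{x'}^{7/6}}\lesssim\|\langle\nabla_{x'}\rangle^{5/6}g\|_{H^{5/6}}\lesssim\|g\|^{1/6}\|\langle\nabla_{x'}\rangle g\|_{H^1}^{5/6}.$$

From now on, $N'=\max(4,N-1)$.

**Lemma 2.1.** *Let $\Gamma_i$ have length $n_i$ and degree $d_i$, with $d_1+d_2\le2N-2$. Put $n=n_1+n_2$. Then $\varpi_n\|\Gamma_1f\,\Gamma_2g\|$ is bounded by each of*

$$C\big(\|f\|_{Y_N}\|g\|_{Y_{N'}}+\|f\|_{Y_{N'}}\|g\|_{Y_N}\big),\qquad C\|f\|_{Y_N}\big(\varpi_{n_2}\|\Gamma_2g\|\big)^{1/6}\|g\|_{Y_N}^{5/6}.$$

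*Proof.* If one word is empty, put that factor in $L^\infty$ using (2.1). Otherwise use the first inequality of (2.1), placing $\|\cdot\|_{1,1}$ on the factor of smaller degree. That degree is at most $N-1$, and $N+2\le2N-2$. In both cases the resulting lengths $n_i'$ and degrees $d_i'$ satisfy

$$d_i'\le2N-2,\qquad d_1'+d_2'\le2N+3,\qquad n_i'\le\max(n,2),\qquad n_1'+n_2'\le n+2.\tag{2.2}$$

The last two conditions give $\varpi_n\le\varpi_{n_1'}\varpi_{n_2'}$. The second gives $\min_i d_i'\le N+1\le2N'-2$. This proves the first bound. Keeping the interpolation factor of $g$ in (2.1) gives the second. ∎

## 3. The a priori estimate: preliminaries

Fix a compact interval $I_1\subset I$ containing $I_0$ in its interior. In the half-space, a *smooth* solution is one with all derivatives in $L^2$.

**Proposition 3.1.** *Let $U$ be a smooth solution on $[0,T]$, $T\le1$, with data as in Theorem 1. Suppose that $\varepsilon q\in I_1$ and $\mathcal E_{N'}\le\Lambda$ on $[0,T]$.*

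1. *If $N=4$ and $T\le T(M,\Lambda)$, then $\mathcal E_4\le C_*(M)$, where $C_*$ does not depend on Λ.*
2. *If $N\ge5$, then $\mathcal E_N(t)^2\le C(M,\Lambda)\big(\mathcal E_N(0)^2+\int_0^t\mathcal E_N^2\big)$.*

The proof occupies Sections 3–5. We write $C_\Lambda$ for constants depending on $M$ and Λ. The symbol $C_0$ denotes a constant depending only on $M$ if $N=4$, and a constant $C_\Lambda$ if $N\ge5$. Put

$$\mathcal R(t)^2=\mathcal E_N(0)^2+C_\Lambda\int_0^t\mathcal E_N^2,$$

with $C_\Lambda$ large enough for the finitely many differential inequalities below. The equations give $\mathcal E_4(0)\le C(M)$. So for $N=4$ we may take $T$ small enough that $\mathcal R\le C_0$. In both cases it then suffices to prove

$$\mathcal E_N\le C_0\mathcal R.\tag{3.1}$$

### Lower-order terms

A *coefficient* is a smooth function $c(\varepsilon,x,U)$, defined for $0\le\varepsilon\le1$ and $\varepsilon q\in I$. It is *slow* if it is a smooth function of ε, $x$ and $V=(\varepsilon q,\varepsilon u,B,S)$.

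Let $\mathcal P$ be the set of finite sums of coefficients times nonconstant monomials in $(U,\partial U)$. In case (A) the monomials may also contain $\nabla\theta$. Write $f\equiv g$ if $f-g\in\mathcal P$.

The equations give $\partial_tV\in\mathcal P$. Modulo $\mathcal P$, we therefore have the following rules.

- Acting on $\mathcal P$, the operators $\partial$, $X$ and $\varepsilon D$ commute with all coefficients, and $D$ commutes with slow coefficients.
- Acting on $U$ or on a coefficient, the operators $D$, $X$ and $\nabla$ commute with each other.

In the half-space, $c|_{U=0}$ has bounded derivatives and multiplies all our spaces. There, $Y_N$ norms of $c$ refer to $c-c|_{U=0}$.

**Lemma 3.2.** *For a coefficient $c$ and $h\in\mathcal P$,*
$$\|c\|_{Y_N}+\|h\|_{Y_{N'}}\le C_\Lambda,\qquad \|h\|_{Y_N}\le C_\Lambda\mathcal E_N.$$

*Proof.* For $N=4$, the chain rule produces at most three differentiated factors. Two factors are handled by Lemma 2.1, and three by $H^1\subset L^6$. Hence $\|c\|_{Y_4}\le C(\|U\|_{Y_4})$. For $N\ge5$, use $\|c\|_{Y_N}\le C(\|c\|+\|\partial c\|_{Y_{N-1}})$ and induction on $N$. The bounds on $h$ follow from Lemma 2.1. ∎

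For slow $c$, after decreasing $T$ if $N=4$, we have

$$\|c\|_{Y_N}\le C_0,\qquad \|(\varepsilon u,\varepsilon B)\|_{W^{1,\infty}}\le C_0(\varepsilon+\mathcal E_N^{-1}).\tag{3.2}$$

This is clear for $N\ge5$. For $N=4$, the relation $\partial_tV\in\mathcal P$ gives $\|V(t)\|_{Y_4}\le C_0+tC_\Lambda$ and $\|V(t)-V(0)\|_{H^2}\le tC_\Lambda$. Interpolation with $H^3$ gives $\|V(t)-V(0)\|_{W^{1,\infty}}\le t^{1/2}C_\Lambda$, which is at most $\Lambda^{-1}$ for small $T$.

When a word Γ of type $(k,n)$ and degree $d\le2N-2$ is under discussion, we write

$$f\approx g\quad\text{if}\quad\varpi_n\|f-g\|\le C_\Lambda\mathcal E_N.$$

For quadratic integrals, ≈ denotes an error of at most $C_\Lambda\varpi_n^{-2}\mathcal E_N^2$. By Lemma 3.2, $f\equiv g$ implies $\Gamma f\approx\Gamma g$.

**Lemma 3.3.** *Let $h\in\mathcal P$. Let $\mathcal V$ be $c\partial_0$, $cu\cdot\nabla$ or $cX$, where $c$ is a coefficient. Then $[\Gamma,\mathcal V]h\approx0$. In particular, $[\Gamma,D]h\approx0$.*

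*Proof.* The commutator is a sum over splittings of Γ into complementary subwords $\Gamma_1\ne\emptyset$ and $\Gamma_2$. Let $\Gamma_1$ have type $(k_1,n_1)$.

For $\mathcal V=c\partial_0$, the terms are $\Gamma_1c\;\partial_0\Gamma_2h$. Absorb one letter of $\Gamma_1$ into $\partial c$ and apply Lemma 2.1.

For $\mathcal V=v\cdot\nabla$, the terms are $\Gamma_1^\sharp v\cdot\nabla\Gamma_2h$. There are four cases.

*Case $k_1\ge1$.* By (F1), $\Gamma_1^\sharp v$ involves words of type $\le(k_1-1,n_1-1)$ applied to $(v,\partial v)$. Lemma 2.1 applies.

*Case $k_1=0$, $n_1\ge3$.* Bound the term by $C\|\Gamma_1^\sharp v\|_{1,1}\|\nabla\Gamma_2h\|_{0,1}$. This involves type $(0,n_1)$ on $(v,\partial v)$ and type $(k+1,n-n_1+2)$ on $h$. These types satisfy (2.2).

*Case $k_1=0$, $n_1=2$.* Here $\|\Gamma_1^\sharp v\|_{L^\infty}\le C\|v\|_{1,4}\le C_\Lambda$, and $\nabla\Gamma_2$ has degree $d-1$.

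*Case $\Gamma_1=Z$.* By (F2), it suffices to show that $|\nu\cdot Z^\sharp v|\le C_\Lambda\phi$. Since $Z^\sharp(cv)=(Zc)v+cZ^\sharp v$, we may take $v=u$ or $v=B$. We have

$$\nu\cdot Z^\sharp v=Z(\nu\cdot v)+v\cdot\nabla Z\phi .$$

The last term is $O(\phi)$, and $Z(\nu\cdot v)$ vanishes on Σ. So we need only bound $Z\nabla(\nu\cdot v)$ in $L^\infty$. By (2.1), $\nabla U$ and $Z_iZ_jU$ are bounded. By (F2), so is $Z\operatorname{div}u=-Z(a\varepsilon Dq)$. Since $\operatorname{div}B=0$, (F3) finishes the proof. ∎

### Direct energy estimates

System (1.1) has the symmetric form

$$\mathcal LU:=A_0\partial_tU+\sum_{i=1}^3(A_i+\varepsilon^{-1}L_i)\partial_iU=0.$$

Here $A_0=\operatorname{diag}(a,\rho I_3,I_3,1)$ is slow, the $A_i$ are coefficients, and the $L_i$ are constant. On a vector $\dot U$, the boundary form is $2(\nu\cdot\dot u)(\varepsilon^{-1}\dot q+B\cdot\dot B)$. Hence, if $\dot u$ is tangent,

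$$\frac d{dt}\int A_0\dot U\cdot\dot U\le C_\Lambda\|\dot U\|^2+2\|\dot U\|\,\|\mathcal L\dot U\|.\tag{3.3}$$

Put $\bar\rho=R(0,S)$ and $\sigma=\nabla\log\bar\rho$.

**Lemma 3.4.** *For $n\le N-1$,*

$$\|U\|+\varpi_n\|\partial_0^{n+1}U\|+\varepsilon\varpi_n\|U\|_{0,n+1}+\|(\nabla S,\sigma)\|_{Y_N}\le C_0\mathcal R.$$

*In case (A), also $\|\nabla\theta\|_{Y_N}\le C_0\mathcal R$.*

*Proof.* Apply (3.3) to $U$ and to $\partial_0^{n+1}U$. The source $\mathcal L\partial_0^{n+1}U$ is a sum of terms

$$\partial_0^j(\partial_tA_0)\,\partial_0^{n-j}\partial_0U,\qquad \partial_0^j(\partial_0A_i)\,\partial_0^{n-j}\partial_iU .$$

Lemma 2.1 applies to these, since $\partial_tA_0\in\mathcal P$.

Next let $\tilde\Gamma$ have type $\le(0,n+1)$, and apply (3.3) to $\dot U=\varepsilon(\tilde\Gamma q,\tilde\Gamma^\sharp u,\tilde\Gamma B,\tilde\Gamma S)$. The operator $\varepsilon\mathcal L$ has the form $\sum_{i=0}^3c_i\partial_i$ with coefficients $c_i$. So (F1), (F4) and Lemma 2.1 give $\varpi_n\|\mathcal L\dot U\|\le C_\Lambda\mathcal E_N$.

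Finally, $D\nabla S\equiv D\sigma\equiv0$. Since $D$ commutes with $\rho^{-1}X$, we have $D\theta=0$, and so $D\nabla\theta\equiv0$ in case (A). Apply Γ, Lemma 3.3 and the $L^2$ transport estimate. ∎

## 4. Vorticity and current

### 4.1 The new unknowns

Define

$$\gamma=\frac1{1+\varepsilon^2a|B|^2},\qquad\kappa=\varepsilon^2a\gamma,\qquad Gv=v-\varepsilon^2aB\times(B\times v).$$

These are slow coefficients, and $G^{-1}=\gamma I+\kappa B\otimes B$. Set

$$j=\operatorname{curl}B,\qquad \omega=\operatorname{curl}u+\sigma\times u,\qquad J=j+\varepsilon aB\times\nabla q,\qquad w=\omega-\kappa B\times Xu .$$

**Lemma 4.1.** *We have $\rho D\omega\equiv Xj$, and*

$$\rho Dw\equiv G^{-1}XJ,\qquad DJ\equiv Xw+\kappa B\times X^2u-X\sigma\times u.\tag{4.1}$$

*In case (A), $X\sigma\equiv0$.*

*Proof.* We have $\bar\rho/\rho=1+\varepsilon g$ for a coefficient $g$. Since $D\bar\rho=0$,

$$D(\bar\rho u)=-\varepsilon^{-1}\nabla q-g\nabla q-(\bar\rho/\rho)B\times j .$$

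Take the curl. Since $\operatorname{curl}(\bar\rho u)=\bar\rho\omega$ and $\operatorname{curl}(B\times j)\equiv-Xj$, we get $\rho D\omega\equiv Xj$.

The curl of the induction equation is $Dj\equiv X\operatorname{curl}u+B\times\nabla\operatorname{div}u$. Hence

$$DJ\equiv X\operatorname{curl}u+B\times\nabla(\operatorname{div}u+\varepsilon aDq)=X\operatorname{curl}u .$$

Substituting $\operatorname{curl}u=w+\kappa B\times Xu-\sigma\times u$ gives the second equation of (4.1).

The momentum equation gives $Xq=-\varepsilon\rho B\cdot Du$. Using $\sum_iB_i\nabla u_i=Xu+B\times\operatorname{curl}u$ and $\varepsilon D(\sigma\times u)\equiv0$, we obtain $\nabla Xq\equiv-\varepsilon\rho D(Xu+B\times\omega)$. Therefore

$$XJ\equiv Xj+\varepsilon aB\times\nabla Xq\equiv\rho D(G\omega-\varepsilon^2aB\times Xu)=\rho D(Gw).$$

This gives the first equation. In case (A), $X\nabla S\equiv\nabla(\rho\theta)\equiv0$, so $X\sigma\equiv0$. ∎

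**Lemma 4.2.** *In case (B), $\|\partial_tU\|_{2,2}\le C_\Lambda$. In particular, $\|Du\|_{L^\infty}\le C_\Lambda$.*

*Proof.* Write $U_t=\partial_tU$ and $e=\sum_{i\le2}\|\partial_0^iU_t\|$. By (B), $\|U_t(0)\|_{H^2}\le C(M)$. Differentiating $\varepsilon\mathcal LU=0$ in time then gives $e(0)\le C(M)$.

For $i\le2$, the source $\mathcal L\partial_0^iU_t$ is a sum of terms $\partial_0^l(\partial_tA_0)\,\partial_0^{i-l}U_t$ and $\partial_0^l(\partial_tA_p)\,\partial_0^{i-l}\partial_pU$ with $p\ge1$. By (2.1), its $L^2$ norm is at most $C_\Lambda\|U_t\|_{2,2}$. By (3.3) and Gronwall's inequality, it therefore suffices to show that

$$\|U_t\|_{2,2}\le C_\Lambda(1+e).$$

The components $B_t$ and $S_t$ lie in $\mathcal P$. Up to errors bounded by $C_\Lambda$ in $\|\cdot\|_{1,1}$, we have

$$\operatorname{div}u_t=-a\partial_0q_t,\qquad\nabla q_t=-\rho\partial_0u_t,\qquad\operatorname{curl}u_t=-\sigma\times u_t .$$

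The first two relations follow by differentiating (1.1) in time. The third follows from $\rho D\omega\equiv Xj$ and $D\sigma\equiv0$.

Now use (F5) to bound, in this order, $(q_t,u_t)$ in $H^1$, $\partial_0(q_t,u_t)$ in $H^1$, and $(q_t,u_t)$ in $H^2$. The products are estimated by (2.1) and $\|\sigma\|_{2,2}\le C_\Lambda$. ∎

### 4.2 The key estimate

Let $\chi$ be a cutoff equal to 1 near Σ and supported where $|\nu|=1$. Let Γ have type $(k,n)$ and degree $d\le2N-2$. Put

$$\Pi=I\quad\text{if }k=0,\qquad\Pi=\chi(I-\nu\otimes\nu)\quad\text{if }k\ge1 .$$

**Lemma 4.3.** *There are finitely many slow coefficients $c$ such that*

$$\varpi_n\|\Gamma(\Pi w,\Pi J)\|\le C_0\mathcal R+C_0\varpi_n\Big(\|\Gamma\sigma\times u\|+\sum_c\|\Gamma(c\,\varepsilon XU)\|\Big).$$

*Proof.* **Step 1: the energy identity.** Write $B_\nu=B\cdot\nu$ and $B_\tau=B-B_\nu\nu$. Multiplying (4.1) by Π gives

$$\rho D\Pi w\equiv HX\Pi J+F_1,\qquad D\Pi J\equiv X\Pi w+F_2-\Pi(X\sigma\times u).$$

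For $k=0$, we have $H=G^{-1}$, $F_1=0$ and $F_2=\kappa B\times X^2u$. For $k\ge1$, we have $H=\gamma I+\kappa B_\tau\otimes B_\tau$ and

$$F_1=\kappa\chi B_\nu(\nu\cdot XJ)B_\tau,\qquad F_2=\kappa\chi\big(B_\nu\,\nu\times X^2u+(\nu\cdot X^2u)\,B\times\nu\big).\tag{4.2}$$

In both cases $H$ is slow, symmetric and positive definite.

Put $\dot J=\Gamma\Pi J$. Put $\dot w=\Gamma\Pi w$ in case (A), and $\dot w=\Gamma\Pi w-\Pi(\Gamma\sigma\times u)$ in case (B). In case (B), Lemma 3.3 gives $\Gamma(X\sigma\times u)\approx X(\Gamma\sigma\times u)$. Also $D(\Gamma\sigma\times u)\approx0$, by Lemma 4.2 and $D\sigma\equiv0$. Thus in both cases

$$\rho D\dot w\approx HX\dot J+\Gamma F_1,\qquad D\dot J\approx X\dot w+\Gamma F_2 .$$

To obtain the first relation, divide by ρ before applying Γ. The factor $\rho^{-1}$ can then be taken out of $\Gamma(\rho^{-1}F_1)$ by Lemma 3.3.

Since $\int X(\dot w\cdot\dot J)=0$, we obtain

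$$\frac12\frac d{dt}\int\big(\rho H^{-1}\dot w\cdot\dot w+|\dot J|^2\big)\approx\int\big(H^{-1}\dot w\cdot\Gamma F_1+\dot J\cdot\Gamma F_2\big).\tag{4.3}$$

**Step 2: if $k\ge1$, then $\Gamma F_1\approx\Gamma F_2\approx0$.** First,

$$\nu\cdot J=(\nu\times\nabla)\cdot B-\varepsilon aB\cdot(\nu\times\nabla)q\tag{4.4}$$

contains only conormal derivatives. Write $X=\sum\alpha_iZ_i$ as in (F2). For any coefficient $c$, Lemma 3.3 and (F1) give

$$\Gamma(cXZ_lU)\approx c\sum_i\alpha_iZ_i\Gamma Z_lU,\qquad
\Gamma(cX^2u)\approx c\sum_pB_pX\Gamma\partial_pu\approx c\sum_{i,l}\alpha_i\alpha_lZ_iZ_l\Gamma u .$$

In (4.2) we have $|\kappa|\le C_\Lambda\varepsilon^2$ and $|B_\nu|\le C_\Lambda\phi$. So it suffices to prove, for every $\tilde\Gamma$ of type $(k,n+2)$, that

$$\varepsilon^2\phi\,\tilde\Gamma U\approx0,\qquad\varepsilon^2\nu\cdot\tilde\Gamma u\approx0.\tag{4.5}$$

The type $((k-2)_+,n+1)$ has degree $d$ if $k\ge2$. If $k=1$, it has degree $d+1$, which is at most $2N-2$ because $d$ is odd. Moreover $\varepsilon^2\varpi_n\le\varpi_{n+1}$. Hence

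$$\varepsilon^2\varpi_n\|U\|_{k-1,n+2}\le C\varepsilon^2\varpi_n\|(U,\partial U)\|_{(k-2)_+,n+1}\le C\mathcal E_N.\tag{4.6}$$

Words of type $\le(k,n+1)$ applied to $U$ are ≈ 0. We may therefore reorder $\tilde\Gamma$ and commute it with ν. Since $\phi\partial_i$ is conormal, the first relation in (4.5) follows from (4.6).

For the second, $\nu\cdot\tilde\Gamma u\approx\Gamma'\partial_i(\nu\cdot u)$ with $\Gamma'$ of type $(k-1,n+1)$. By (F3) and (4.6), only $\varepsilon^2\Gamma'\operatorname{div}u$ remains. If $k=1$, this term is covered by (4.6). If $k\ge2$, reorder so that $\Gamma'=\Gamma''\partial_l$, with $\Gamma''$ of type $(k-2,n)$. The continuity equation and Lemma 3.3 give

$$\Gamma''\partial_l\operatorname{div}u\approx-a(\partial_0+\varepsilon u\cdot\nabla)\Gamma''\partial_lq .$$

By (F2), the right side has norm at most $C_\Lambda\|\nabla q\|_{k-2,n+1}$. So (4.6) applies again. This proves (4.5).

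**Step 3: if $k=0$, the right side of (4.3) is a time derivative.** Define the following elements of $\mathcal P$:

$$\mathsf u=Xu,\qquad\mathsf q=Xq,\qquad\mathsf b=XB-\varepsilon aB\mathsf q,\qquad\lambda=B\cdot\mathsf b,\qquad\mu=B\cdot\mathsf u .$$

They satisfy

$$
\begin{gathered}
D\mathsf b\equiv X\mathsf u,\qquad D\lambda\equiv X\mu,\qquad\operatorname{div}\mathsf u\equiv-\varepsilon aD\mathsf q,\\
X\mathsf q\equiv-\varepsilon\rho D\mu,\qquad B\times XJ\equiv\nabla\lambda-X\mathsf b .
\end{gathered}\tag{4.7}
$$

The second relation follows from the first. The other four follow by applying $X$ to the identities

$$
\begin{gathered}
DB-\varepsilon aBDq=Xu,\qquad\operatorname{div}u=-\varepsilon aDq,\qquad Xq=-\varepsilon\rho B\cdot Du,\\
B\times J=\textstyle\sum_iB_i\nabla B_i-\varepsilon a|B|^2\nabla q-\mathsf b .
\end{gathered}
$$

Let a dot denote application of Γ. We claim that (4.7) holds for the dotted quantities, with ≈ in place of ≡. Lemma 3.3 handles all commutators except $[\Gamma,\nabla]\lambda$ and $[\Gamma,\nabla]\mathsf u$. These are combinations of terms $\Gamma'\nabla(\lambda,\mathsf u)$, where $\Gamma'$ is conormal and shorter than Γ. Now $\nabla(\lambda,\mathsf u)\equiv Xh$ for some $h\in\mathcal P$, so

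$$\Gamma'\nabla(\lambda,\mathsf u)\approx X\Gamma'h\approx0.\tag{4.8}$$

This proves the claim.

The field $\mathsf u+(u\cdot X\nu)\nu$ is tangent, because $X(u\cdot\nu)=0$ on Σ. Hence $z=\Gamma^\sharp\big(\mathsf u+(u\cdot X\nu)\nu\big)$ is tangent. By (F4) and (4.8), $z\approx0$ and $\nabla z\approx\nabla\dot{\mathsf u}$. The following integrations by parts therefore produce no boundary terms:

$$
\begin{aligned}
\int\dot J\cdot\Gamma F_2&\approx\int\kappa\dot J\cdot(B\times Xz)\approx\int\kappa(B\times X\dot J)\cdot z\approx\int\kappa(\nabla\dot\lambda-X\dot{\mathsf b})\cdot z\\
&\approx\int\kappa\big(-\dot\lambda\operatorname{div}\dot{\mathsf u}+\dot{\mathsf b}\cdot X\dot{\mathsf u}\big)\approx\int\kappa\big(\varepsilon a\dot\lambda D\dot{\mathsf q}+\dot{\mathsf b}\cdot D\dot{\mathsf b}\big).
\end{aligned}
$$

Similarly,

$$\int\kappa\varepsilon a\,\dot{\mathsf q}D\dot\lambda\approx\int\kappa\varepsilon a\,\dot{\mathsf q}X\dot\mu\approx-\int\kappa\varepsilon a\,\dot\mu X\dot{\mathsf q}\approx\int\kappa\varepsilon^2a\rho\,\dot\mu D\dot\mu .$$

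All the coefficients here are slow. Combining the two computations gives

$$\int\dot J\cdot\Gamma F_2\approx\frac d{dt}\int\kappa\Big(\tfrac12|\dot{\mathsf b}|^2+\varepsilon a\dot\lambda\dot{\mathsf q}-\tfrac12\varepsilon^2a\rho\dot\mu^2\Big).$$

The last integral is bounded in absolute value by $C_0\|\varepsilon\Gamma(\mathsf b,\mathsf q,\lambda,\mu)\|^2$. Each of $\mathsf b,\mathsf q,\lambda,\mu$ is a slow coefficient times $XU$.

Finally, integrate (4.3) in time. By Lemmas 2.1 and 3.2 at $t=0$, the initial terms are at most $C_0\varpi_n^{-2}\mathcal E_N(0)^2$. ∎

## 5. Proof of Proposition 3.1

Order the words of degree $\le2N-2$ first by length $n$, then by $k$, and then by the number of letters other than $\partial_0$. While treating a word of length $n$, call $f$ *controlled* if, for every $\delta>0$,

$$\varpi_n\|f\|\le\delta\mathcal E_N+C_0(\delta)\mathcal R .$$

A function controlled at one length remains controlled at greater lengths. We prove by induction that $\Gamma(U,\partial U)$ is controlled for every Γ. Summing over Γ, taking δ small and using Lemma 3.4 for $\nabla\theta$ then gives (3.1).

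Fix Γ of type $(k,n)$, and assume the claim for all earlier words.

**(i) Conormal derivatives.** The function $\Gamma U$ is controlled by (F1), or by Lemma 3.4 if $n=0$.

If $k\ge1$, then $Z_i\Gamma U$ and $\Gamma Z_iU$ are controlled for $0\le i\le6$. Indeed, by (F1) they involve only words of type $\le(k-1,n)$ applied to $(U,\partial U)$.

If $k=0$, then $\varepsilon Z_i\Gamma U$ is controlled by Lemma 3.4. So is $\Gamma\partial_0U$ when $\Gamma=\partial_0^n$. For any other conormal Γ, exchange the final $\partial_0$ with a spatial letter of Γ. This expresses $\Gamma\partial_0U$ through earlier words applied to $(U,\partial U)$.

In all cases, then, $\Gamma U$, $\Gamma\partial_0U$ and $\varepsilon Z_i\Gamma U$ are controlled.

**(ii) Products.** Let $c$ be slow, and let $f$ be a component of $(U,\partial U)$. The difference $\Gamma(cf)-c\Gamma f$ consists of terms $\Gamma_1c\,\Gamma_2f$ with $\Gamma_2$ shorter than Γ. These are controlled, by (3.2), the second bound of Lemma 2.1 and Young's inequality.

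Every term $\Gamma_1\sigma\times\Gamma_2u$ of $\Gamma(\sigma\times u)$ is also controlled. For $N=4$, the same argument applies, because $\|\sigma\|_{Y_4}\le C_0$ by Lemma 3.4. For $N\ge5$, use $\|\sigma\|_{Y_N}\|u\|_{Y_N}\le C_0\mathcal R$.

**(iii) Transport terms.** For $v=u$ or $v=B$, (F2) and (3.2) give

$$\varpi_n\|\varepsilon v\cdot\nabla\Gamma U\|\le C_0\varepsilon\varpi_n\sum_i\|Z_i\Gamma U\|+C_0 .$$

Since $\mathcal R\ge1$, it follows from (i) and (ii) that $\Gamma(c\,\varepsilon DU)$ and $\Gamma(c\,\varepsilon XU)$ are controlled for every slow $c$.

**(iv) Curls.** By Lemma 4.3, (ii) and (iii), $\Gamma\Pi w$ and $\Gamma\Pi J$ are controlled. Hence so is $\Gamma\Pi\operatorname{curl}u$.

For $k\ge1$, the quantities $(I-\Pi)\operatorname{curl}u$ and $(I-\Pi)J$ are sums of slow coefficients times $Z_iU$; see (4.4). They are handled by (i) and (ii). So $\Gamma\operatorname{curl}u$ and $\Gamma J$ are controlled for every $k$.

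**(v) The full gradient.** The equations give the exact identities

$$\operatorname{div}u=-a\varepsilon Dq,\qquad Gj=J+\varepsilon a\rho B\times\varepsilon Du,\qquad\nabla q=-\rho\varepsilon Du-\varepsilon B\times j .$$

By (ii)–(iv), $\Gamma\operatorname{div}u$, $\Gamma j$ and $\Gamma\nabla q$ are controlled, in this order. Lemma 3.4 controls $\Gamma\nabla S$.

It remains to control $\Gamma\nabla u$ and $\Gamma\nabla B$. If $k\ge1$, use (F3) and (i). If $k=0$, apply (F5) to $\Gamma^\sharp u$ and $\Gamma^\sharp B$. The errors involve only shorter words applied to $(U,\partial U)$. This completes the induction. ∎

## 6. Existence and the incompressible limit

In the next two lemmas ε is fixed. The first is a $C^\infty$ version of [YM, S1]. We include its proof because we need a single time interval for all orders of regularity.

We use the following linear theorem [R, G, S2]. Consider a linear symmetric hyperbolic system with smooth coefficients, a boundary matrix of constant rank on Σ, and a smooth maximal nonnegative boundary condition. Then smooth data satisfying the compatibility conditions of all orders give a unique smooth solution.

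**Lemma 6.1.** *Smooth data that are admissible to all orders give a smooth solution of (1.1) on some time interval.*

*Proof.* Put $Q=q+\varepsilon|B|^2/2$ and $W=(Q,u,B,S)$. The system becomes

$$A(W)DW-EXW+\varepsilon^{-1}LW=0,$$

where $EW=(0,B,u,0)$ and $LW=(\operatorname{div}u,\nabla Q,0,0)$. The matrix $A$ represents the positive form $a(\dot Q-\varepsilon B\cdot\dot B)^2+\rho|\dot u|^2+|\dot B|^2+\dot S^2$.

*The iteration.* The Taylor coefficients in $t$ of the formal solution have tangent $u$ and $B$ components. For $B$, this follows from the identity $D(\nu\cdot B)=X(\nu\cdot u)-(\nu\cdot B)\operatorname{div}u$. Borel's lemma gives a smooth first iterate with this Taylor series and with tangent $u$ and $B$.

Given such an iterate $\bar W$, put $\mathcal T=A(\bar W)\bar D-E\bar X$ and solve

$$\mathcal TW+\varepsilon^{-1}LW=\big(0,0,(u\cdot\bar X\nu-B\cdot\bar D\nu)\nu,0\big),\qquad u\cdot\nu|_\Sigma=0,$$

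with the given data. The right side vanishes when $W=\bar W$, because $\nabla\nu$ is symmetric. The boundary matrix has rank two. So the linear theorem gives a smooth $W$ with the same Taylor series. On Σ we have $\bar D(\nu\cdot B)=\bar X(\nu\cdot u)=0$, so $B$ is tangent.

*The estimate.* Call $k+n$ the *order* of a word of type $(k,n)$. Put $|W|_r=\sum_{k+n\le r}\|W\|_{k,n}$, and let $r\ge10$. Call a term *harmless* if its $L^2$ norm is at most $C(1+|W|_r+|\bar W|_r)$, with $C$ depending on $|W|_{r-1}+|\bar W|_{r-1}$. Let Γ have type $(k,n)$ and order $\le r$.

The commutator $[\Gamma,\mathcal T]W$ is harmless. To see this, expand it as in Lemma 3.3. If $\Gamma_1$ is a single conormal letter, use (F2). Otherwise each factor has order $\le r$, and the total order is at most $r+2$. All factors but one are then bounded in $L^\infty$ by (2.1), because $r/2+4\le r-1$.

By (F2), $|\mathcal Tf|\le C\sum|Z_if|$. The equation and (F3) therefore show that words of order $\le r-1$ applied to $\nabla Q$ and $\nabla(\nu\cdot u)$ are harmless.

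If $k=0$, apply the energy estimate to $(\Gamma Q,\Gamma^\sharp u,\Gamma B,\Gamma S)$. Its source is harmless, by the preceding paragraph and the identity $\operatorname{div}Z^\sharp v=Z\operatorname{div}v-v\cdot\nabla\operatorname{div}Z$.

If $k\ge1$, put $PW=\chi\,(0,u-(\nu\cdot u)\nu,B,S)$. The bounds on $\nabla Q$ and $\nabla(\nu\cdot u)$ show that $\Gamma PLW$ and all $Z_i(I-P)\Gamma W$ are harmless. Taking $i=0$ and integrating in time bounds $(I-P)\Gamma W$. It also follows that $P\mathcal T(P\Gamma W)$ is harmless. Pairing this with $\Gamma W$ gives an energy estimate for $P\Gamma W$ with no boundary term.

Altogether,

$$|W(t)|_r^2\le C_r+\int_0^tC\big(|W|_{r-1},|\bar W|_{r-1}\big)\big(1+|W|_r^2+|\bar W|_r^2\big).$$

Here $C_r$ depends only on the data, as long as $\bar W$ stays uniformly close to them.

*Convergence.* For $r=10$, a continuity argument bounds all iterates on a common interval and keeps them close to the data. Gronwall's inequality and induction on $r$ bound every higher norm on the same interval. The $L^2$ estimate for differences makes the iteration a contraction for small time. By interpolation it converges to a smooth solution. Finally, $D\operatorname{div}B=-\operatorname{div}u\operatorname{div}B$, so $\operatorname{div}B=0$. ∎

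**Lemma 6.2.** *Every $N$-admissible $U_0$ is a limit in $H^N$ of smooth data admissible to all orders. If $S_0\in H^{N+1}$, the entropies can be taken to converge in $H^{N+1}$.*

*Proof.* We follow Rauch–Massey [RM]. Approximate $U_0$ by smooth data, and apply $\mathbb P$ to the magnetic field. We then correct the compatibility conditions for $j=0,1,2,\dots$ in turn.

When $u$ and $B$ are tangent, the equations on Σ read, up to tangential derivatives,

$$\partial_0q=-a^{-1}\nu\cdot\partial_\nu u,\qquad\partial_0B=-\varepsilon B\,\nu\cdot\partial_\nu u,\qquad\partial_0u=-\rho^{-1}(\partial_\nu q+\varepsilon B\cdot\partial_\nu B)\nu .$$

Let $f_j=O(\phi^j)$ be smooth. Add $f_j$ to $q_0$ if $j$ is odd, and add $f_j\nu$ to $u_0$ if $j$ is even. This preserves the earlier conditions. It changes $\nu\cdot\partial_0^ju|_\Sigma$ by $(-1)^jc_j\partial_\nu^jf_j$, where

$$c_{2i}=\Big(\frac{a^{-1}+\varepsilon^2|B|^2}{\rho}\Big)^i,\qquad c_{2i+1}=\frac{c_{2i}}\rho.\tag{6.1}$$

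So the $j$-th defect can be removed.

For $j<N$, the defect tends to zero in $H^{N-j-1/2}(\Sigma)$ along the approximation. The inverse trace theorem lets us take $f_j\to0$ in $H^N$. For $j\ge N$, cutting $f_j$ off to a thin layer makes $\|f_j\|_{H^j}$ arbitrarily small. The corrections then sum in $C^\infty$, with arbitrarily small sum in $H^N$. ∎

**Proof of Theorem 1.** First take smooth data that are admissible to all orders. Choose $\Lambda=\Lambda(M)$ larger than both $2C_*(M)$ and $2\mathcal E_4(0)$. Choose $T\le T(M,\Lambda)$ so small that the bound $|\partial_t(\varepsilon q)|\le C_\Lambda$ keeps $\varepsilon q$ in the interior of $I_1$.

By Proposition 3.1(1) and continuity, $\mathcal E_4\le C_*(M)$ as long as the smooth solution exists within $[0,T]$. Proposition 3.1(2), Gronwall's inequality and induction on $N$ then bound every $\mathcal E_N$ by $C(M,\mathcal E_N(0))$. Thus all derivatives stay bounded, and Lemma 6.1 continues the solution up to time $T$.

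For general data, use Lemma 6.2, with $2M$ in place of $M$. By (3.3) applied to differences, the corresponding solutions form a Cauchy sequence in $C([0,T];L^2)$. The limit solves (1.1), and it inherits the bounds by weak lower semicontinuity. The same difference estimate gives uniqueness among Lipschitz solutions.

Part 1 is the bound on $\mathcal E_4$. For part 2, we have $3(m-1)\le2N-2$ and $\varpi_{m-1}=1$, so $\|U\|_{H^m}\le C\mathcal E_N$. It remains to bound $\mathcal E_N(0)$. The equation $\varepsilon\mathcal LU=0$ and Moser's inequalities give

$$\|\partial_0^jU(0)\|_{H^{n-j}}\le C(M)\|U_0\|_{H^n}.$$

By interpolation, (1.2) bounds $\varepsilon^{2(n-m)_+}\|U_0\|_{H^n}$ for all $n\le N$. In case (A), apply the same argument to $(U,\theta)$, using $D\theta=0$. ∎

**Proof of Corollary 3.** Under (B), Lemma 4.2 bounds $\partial_tU^\varepsilon$ in $H^2$. The Arzelà–Ascoli theorem and interpolation give the stated convergence along a subsequence. Moreover $\operatorname{div}u^\varepsilon\to0$ and $\rho^\varepsilon\to R(0,S)$. Testing the momentum equation against divergence-free tangent fields removes $\nabla q^\varepsilon$, and all other terms pass to the limit.

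If the entropy is constant, then $\rho^{-1}\nabla q$ is a gradient. Hence

$$\partial_t\mathbb Pu=-\mathbb P(\operatorname{curl}u\times u+\rho^{-1}B\times j),\qquad\partial_tB=\operatorname{curl}(u\times B).$$

So $\mathbb Pu^\varepsilon$ and $B^\varepsilon$ converge strongly along a subsequence. Also $\operatorname{div}u^\varepsilon=-D\log\rho^\varepsilon\to0$ in distributions, so $u^\varepsilon-\mathbb Pu^\varepsilon\rightharpoonup0$. Since $\operatorname{curl}u=\operatorname{curl}\mathbb Pu$, each product above contains at most one weakly convergent factor, and it passes to the limit.

In both cases the limit is Lipschitz in space and time. It is therefore unique, by the $L^2$ estimate for differences. Hence the whole family converges. ∎

## 7. Proof of Theorem 2

Take $\mathbb T=\mathbb R/2\pi\mathbb Z$, $x=x_1$ and $y=x_3+1\in(0,2)$. Normalize $R(0,0)=R_z(0,0)=1$. Other values only rescale $t$ and ε in the linear system below.

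**Step 1: the data.** Let ζ be a cutoff equal to 1 near 0 and supported in $y<1$. Start from the perturbation of $\bar U$ whose only nonzero component is $u_1=Ay\zeta(y)\cos x$, with $A$ small. It satisfies the compatibility conditions for $j=0,1$.

Correct the remaining conditions as in Lemma 6.2, with corrections supported in $y<1$. The numbers (6.1) are bounded below uniformly in ε. Each of the first finitely many defects is smooth in $(A,\varepsilon,x)$, for $0\le\varepsilon\le1$, and vanishes at $A=0$. The later corrections can be taken arbitrarily small.

We obtain a profile $\Phi(x,y)$ that is $O(A)$ in any prescribed $C^r$ norm, uniformly in ε. Its $u_2$, $B$ and $S$ components vanish, and it has $u_3=O(y^2)$ and $q=O(y^3)$.

The equations are invariant under dilations of space-time. So, for an integer $\xi\ge1$, the data

$$U_0=\bar U+\Phi(\xi x,\xi y)$$

are admissible to all orders. With $\delta=A\xi^{-1/2}$, we have $\|U_0-\bar U\|_{H^r}\le C\delta\xi^r$ for $0\le r\le s$.

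Choose a sequence of pairs $(\varepsilon,\xi)$ such that

$$\varepsilon^2\xi\to\infty,\qquad\Theta:=\frac{(\varepsilon^2\xi)^{m/2-3/4}}{1+\varepsilon^\beta\xi^{s-m}}\to\infty .$$

In case (a), fix ε and let $\xi\to\infty$. In case (b), let $\varepsilon\to0$ and $\xi=\lceil\varepsilon^{-2-\eta}\rceil$, where $\eta>0$ satisfies $(2+\eta)(s-m)\le\beta$.

Define δ, and hence $A$, by

$$\delta\xi^m(1+\varepsilon^\beta\xi^{s-m})=\Theta^{-1/2}.$$

Then the data converge as required, and $\delta\le\xi^{-m}$. For $m\ge4$ we have $\|U_0-\bar U\|_{H^3}\le C/\xi\le C\varepsilon^2$, so (B) holds.

Suppose, for a contradiction, that along a subsequence the solutions exist and are bounded in $H^m$ on $[0,t_0]$.

**Step 2: reduction to the linear problem.** By uniqueness, $W=U-\bar U$ is independent of $x_2$, and $S=0$. Estimate (3.3) gives $\|W\|\le C\delta$. The two-dimensional Gagliardo–Nirenberg inequality then gives

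$$\|W\|_{L^\infty}+\|\nabla W\|\le C\delta^{1-1/m}.$$

By continuity, this also keeps $\varepsilon q$ near 0.

The linearization at $\bar U$, with $b$ the magnetic perturbation, is

$$\varepsilon\partial_tq+\operatorname{div}u=0,\qquad\partial_tu+\varepsilon^{-1}\nabla q+\nabla b_1-\partial_1b=0,\qquad\partial_tb-\partial_1u+e_1\operatorname{div}u=0 .$$

With $u_3|_\Sigma=0$, it generates a unitary group on $L^2$. The function $W$ solves it with a source bounded pointwise by $C|W||\nabla W|$. This bound is uniform in ε, because $a-1$ and $\rho-1$ are $O(\varepsilon q)$. By Duhamel's formula, the linear solution with the same data satisfies

$$\|(W-W^{\rm lin})(t_0)\|\le C\delta^{2-2/m}\le C\delta\xi^{2-m}\le C\delta/\xi.\tag{7.1}$$

**Step 3: the slow wave.** For $l\in\pi\mathbb N$, the linear flow preserves the five-dimensional space given by

$$u_1\propto\cos\xi x\cos ly,\qquad q,b_1\propto\sin\xi x\cos ly,\qquad u_3\propto\sin\xi x\sin ly,\qquad b_3\propto\cos\xi x\sin ly .$$

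Let $f_l$ and $g_l$ be the amplitudes of $u_1$ and $u_3$. Three integrations by parts show that, at $t=0$,

$$f_l=-A\xi l^{-2}+O(A\xi^2l^{-3}),$$

and that the other amplitudes are $O(A\xi^2l^{-3})$. By unitarity, these errors keep their size under the linear flow.

The linear equations imply $\partial_t^2u=\varepsilon^{-2}\nabla\operatorname{div}u+(\Delta u_3)e_3$. Thus $(f_l,g_l)''=-\mathsf M(f_l,g_l)$, where

$$\mathsf M=\varepsilon^{-2}\begin{pmatrix}\xi^2&-\xi l\\-\xi l&l^2+\varepsilon^2(\xi^2+l^2)\end{pmatrix}.$$

For the leading part of the data, $f_l'(0)=g_l'(0)=0$.

Let $\tau_l^2$ be the smaller eigenvalue of $\mathsf M$, and put $\tau_\infty=\xi/\sqrt{1+\varepsilon^2}$. Then $\tau_l^2\le2\det\mathsf M/\operatorname{tr}\mathsf M=2\tau_\infty^2$, and the characteristic equation reads

$$\tau_l^2=\tau_\infty^2+\frac{\varepsilon^2\tau_l^4}{(1+\varepsilon^2)(\xi^2+l^2)}.\tag{7.2}$$

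Define $K$ by

$$K^2=\frac{\varepsilon^2\tau_\infty^3t_0}{2(1+\varepsilon^2)},\qquad\text{so that}\qquad K/\xi\asymp(\varepsilon^2\xi)^{1/2}\to\infty .$$

Restrict to $l\in[K,2K]$, and put $z=K^2/l^2$. By (7.2), $t_0\tau_l=t_0\tau_\infty+z+o(1)$. Also $\varepsilon^2l^{-2}\mathsf M=\operatorname{diag}(0,1+\varepsilon^2)+o(1)$, so the eigenvector for $\tau_l^2$ is $(1,0)+o(1)$. Hence, uniformly in $l$,

$$f_l^{\rm lin}(t_0)=-A\xi K^{-2}\big(z\cos(\vartheta+z)+o(1)\big),\qquad\vartheta=t_0\tau_\infty.\tag{7.3}$$

**Step 4: the lower bound.** Let $\mathsf d$ be the distance, in $\ell^2(\pi\mathbb N\cap[K,2K])$, from the amplitudes $f_l(t_0)$ of the nonlinear solution to the polynomials in $z$ of degree at most $m$.

Integrate by parts $m$ times in $y$. Since $\cos2l=1$ and $\sin2l=0$, the boundary terms form such a polynomial. Bessel's inequality therefore gives

$$\mathsf d\le CK^{-m}\|u_1(t_0)\|_{H^m}.$$

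On the other hand, $z\cos(\vartheta+z)$ is not a polynomial for any ϑ. By compactness in ϑ modulo $2\pi$, its distance in $L^2(\frac14,1)$ from the polynomials of degree $\le m$ is bounded below. By convergence of Riemann sums, the sequence (7.3) thus has distance at least

$$cA\xi K^{-3/2}=c\delta(\xi/K)^{3/2}$$

from these polynomials. Since $K\le C\xi^{3/2}$, this is at least $c\delta\xi^{-3/4}$, which dominates the error (7.1). Hence $\mathsf d\ge c\delta(\xi/K)^{3/2}$, and

$$\|u_1(t_0)\|_{H^m}\ge c\delta\xi^m(K/\xi)^{m-3/2}\ge c\delta\xi^m(\varepsilon^2\xi)^{m/2-3/4}=c\,\Theta^{1/2}\to\infty .$$

This contradiction proves Theorem 2. ∎

## References

- **[A]** T. Alazard, Incompressible limit of the nonisentropic Euler equations with the solid wall boundary conditions, *Adv. Differential Equations* 10 (2005), 19–44.
- **[C]** S. Chen, Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary, *Front. Math. China* 2 (2007), 87–102 (Chinese original, 1982).
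- **[G]** O. Guès, Problème mixte hyperbolique quasi-linéaire caractéristique, *Comm. Partial Differential Equations* 15 (1990), 595–645.
- **[JWZ]** Q. Ju, J. Wang, J. Zhang, Uniform anisotropic regularity and low Mach number limit of non-isentropic ideal MHD equations with a perfectly conducting boundary, arXiv:2412.09943.
- **[MS]** G. Métivier, S. Schochet, The incompressible limit of the non-isentropic Euler equations, *Arch. Ration. Mech. Anal.* 158 (2001), 61–90.
- **[OS]** M. Ohno, T. Shirota, On the initial-boundary-value problem for the linearized equations of magnetohydrodynamics, *Arch. Ration. Mech. Anal.* 144 (1998), 259–299.
- **[R]** J. Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, *Trans. Amer. Math. Soc.* 291 (1985), 167–187.
- **[RM]** J. Rauch, F. Massey, Differentiability of solutions to hyperbolic initial-boundary value problems, *Trans. Amer. Math. Soc.* 189 (1974), 303–318.
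- **[S1]** P. Secchi, Well-posedness for a mixed problem for the equations of ideal magneto-hydrodynamics, *Arch. Math.* 64 (1995), 237–245.
- **[S2]** P. Secchi, The initial boundary value problem for linear symmetric hyperbolic systems with characteristic boundary of constant multiplicity, *Differential Integral Equations* 9 (1996), 671–700.
- **[S3]** P. Secchi, An initial boundary value problem in ideal magneto-hydrodynamics, *NoDEA* 9 (2002), 441–458.
- **[S4]** P. Secchi, The incompressible limit of the equations of compressible ideal magneto-hydrodynamics with perfectly conducting boundary, arXiv:2406.11425.
- **[WZ]** J. Wang, J. Zhang, Incompressible limit of compressible ideal MHD flows inside a perfectly conducting wall, arXiv:2308.01142.
- **[YM]** T. Yanagisawa, A. Matsumura, The fixed boundary value problems for the equations of ideal magneto-hydrodynamics with a perfectly conducting wall condition, *Comm. Math. Phys.* 136 (1991), 119–140.
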